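# One Variable per Exponential: A Short Proof of the Exact Complexity of the Fluted Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann, Szwast and Tendera proved that satisfiability for the $m$-variable fluted fragment is $\lfloor m/2\rfloor$-NExpTime-hard and, for $m\ge3$, lies in $(m-2)$-NExpTime, with corresponding bounds on model size. We give short proofs of both halves. The upper bound is one direct model construction, and the lower bound iterates one reduction. The reduction uses only one variable per exponential, so it also closes the gap: the problem is $(m-2)$-NExpTime-complete for every $m\ge3$.

## 1. Introduction

We work in first-order logic without equality, constants or function symbols. The *fluted formulas of level $k$* are the Boolean combinations of

- atoms whose argument list is a (possibly empty) suffix of $x_1\cdots x_k$, and
- formulas $\exists x_{k+1}\psi$ with $\psi$ of level $k+1$.

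We treat $\forall$ as $\neg\exists\neg$. Let $\mathrm{FL}^m$ be the set of level-0 formulas using only $x_1,\dots,x_m$. Restricting to sentences loses nothing, since a fluted formula with free variables can be renumbered and closed existentially.

Put $t(0,n)=n$ and $t(k+1,n)=2^{t(k,n)}$. The class $k$-NExpTime is nondeterministic time $t(k,n^{O(1)})$.

### Known results

Purdy [10] proved the fluted fragment decidable. Pratt-Hartmann, Szwast and Tendera [8, 9] proved the following.

- There are satisfiable $\mathrm{FL}^{2k}$-sentences, of size polynomial in $k$ and $n$, whose models all have at least $t(k,n)$ elements. Satisfiability for $\mathrm{FL}^{2k}$ is $k$-NExpTime-hard.
- For $m\ge3$, satisfiable $\mathrm{FL}^m$-sentences have models of $(m-2)$-tuply exponential size. Hence satisfiability is in $(m-2)$-NExpTime.

See [7] for a textbook account. Later work treats richer logics, with upper bound $(m-1)$-NExpTime [2, 6]. The bounds of [9] match only for $m\le4$. They are listed as the state of the art in July 2026 [5, Table 1], and I know of no later improvement.

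### Result

**Theorem.** Let $m\ge2$ and $e=\max(1,m-2)$.

- **(a)** Every satisfiable $\mathrm{FL}^m$-sentence with $n$ symbols has a model with at most $t(e,2n)^m$ elements.
- **(b)** For every $n\ge1$, some $\mathrm{FL}^m$-sentence with $O_m(n)$ symbols has a smallest model with exactly $t(e,n)$ elements.
- **(c)** Satisfiability for $\mathrm{FL}^m$, which equals finite satisfiability by (a), is $e$-NExpTime-complete.
- **(d)** For all $k,n\ge1$, some $\mathrm{FL}^{2k}$-sentence with $O(k^4n)$ symbols has a smallest model with exactly $t(k,n)$ elements.

Since $e\ge\lfloor m/2\rfloor$, this contains the results of [9], including the non-elementary complexity of the whole fragment. Part (d) is included because [9] also bounds sentence size polynomially in the number of variables.

### What is new

The lower bounds in (b) and (c) are new for $m\ge5$. The proofs of both halves are also simpler.

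- The upper bound in [9] uses a normal form, a special construction for three variables, and elimination of the other variables by resolution. Section 2 replaces all three by one construction that works for every $m\ge2$.
- The lower bound in [9] uses twenty axiom schemes, a simultaneous induction on five properties, and a second version of the arithmetic to build a grid. Section 3 iterates a six-line translation (Lemma 2), and the grid takes two further rules.

Several ingredients are borrowed. Nested types are a variant of Hintikka's constituents, used for this fragment in [8, 10]. From [9] I take nested binary counters, inert arguments, and the storage of bits in two mirror-image predicates. Certifying that two numbers differ by the position and value of a single bit is the idea behind Cole–Vishkin colour reduction [4]. The only outside result used to prove the Theorem is the standard hardness of torus tiling, stated in Section 3.3.

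## 2. The upper bound

Let $\mathfrak A\models\varphi$, where $\varphi\in\mathrm{FL}^m$ has $n$ symbols. We build a small set $B$ and make each tuple $u$ over $B$ imitate a tuple $h(u)$ over $A$. We write $u^-$ for a nonempty tuple $u$ with its first entry deleted.

**Types.** For $0\le k\le m$, let $\Phi_k$ consist of the subformulas of $\varphi$ occurring at level $k$, together with all level-$k$ atoms over the predicates of $\varphi$. Then $|\Phi_k|\le n$. By downward recursion on $k$, the *type* of $\alpha\in A^k$ consists of

- the set of formulas in $\Phi_k$ true of $\alpha$, and
- only if $k\le m-2$, the set of types of the tuples $\alpha a$ for $a\in A$.

Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ have the same length and type. By definition:

> $(*)$ If $\alpha\sim\beta$ have length at most $m-2$, then for each $a\in A$ there is $a'\in A$ with $\alpha a\sim\beta a'$.

Let $T_k$ be the set of types of $k$-tuples. We have $|T_m|,|T_{m-1}|\le2^n$ and $|T_k|\le2^{n+|T_{k+1}|}$. So the numbers $s_k=2n+|T_k|$ satisfy $s_m,s_{m-1}\le2^{2n}$ and $s_k\le2^{s_{k+1}}$. Hence $s_k\le t(e,2n)$ for $2\le k\le m$.

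**The domain.** Choose $A_0\subseteq A$, of size at most $n+|T_2|$, containing

- a witness for each true sentence $\exists x_1\chi$ in $\Phi_0$, and
- for each type in $T_2$, the second entry of some pair of that type.

Put
$$B=A_0\times T_2\times\dots\times T_m,$$
and write $b=(b[1],\dots,b[m])$ for $b\in B$. Then $|B|\le t(e,2n)^m$. The coordinate $b[k]$ is the type that $b$ asks for when it ends a $k$-tuple.

**The map $h$.** We define $h:B^k\to A^k$ for $k=0,\dots,m$ so that:

- **(I)** for all $u$ and $b$, there is $a\in A$ with $h(ub)\sim h(u)a$;
- **(II)** for all nonempty $u$, we have $h(u)^-\sim h(u^-)$.

Map the empty tuple to itself and put $h(b)=b[1]$. Both conditions hold so far.

Now let $ub$ have length $k\ge2$. Call $\alpha\in A^k$ a *candidate* for $ub$ if
$$\alpha\sim h(u)a\ \text{ for some }a\in A,\qquad\text{and}\qquad\alpha^-\sim h(u^-b).$$
Candidates exist. Indeed, (I) gives $a'$ with $h(u^-b)\sim h(u^-)a'$. Since $|u^-|\le m-2$, (II) and $(*)$ give $a$ with $h(u^-)a'\sim h(u)^-a$. So $h(u)a$ is a candidate.

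Fix a well-order of $A^k$. Let $h(ub)$ be the first candidate of type $b[k]$ if there is one, and the first candidate otherwise. This preserves (I) and (II). By induction on $k$, for fixed $u$ the tuple $h(ub)$ depends only on $b[1],\dots,b[k]$.

We also have a converse to (I):

- **(III)** if $1\le|u|<m$ and $a\in A$, there is $b\in B$ with $h(ub)\sim h(u)a$.

To prove it, use induction on $k=|u|+1$, and let $\tau$ be the type of $h(u)a$. It suffices to find $b$ such that $ub$ has a candidate of type $\tau$. We can then reset $b[k]$ to $\tau$, which changes neither $h(u^-b)$ nor the set of candidates.

If $k=2$, take a pair $a_1a_2$ of type $\tau$ with $a_2\in A_0$. It is a candidate for $ub$ whenever $b[1]=a_2$.

If $k>2$, then (II) and $(*)$ give $a'$ with $h(u)^-a\sim h(u^-)a'$. The induction hypothesis gives $b$ with $h(u^-)a'\sim h(u^-b)$. So $h(u)a$ is a candidate for $ub$. This proves (III).

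**The model.** Define $\mathfrak B$ on $B$ by letting $P(u)$ hold iff $P(h(u))$ holds in $\mathfrak A$. We claim that for all $\psi\in\Phi_k$ and $u\in B^k$,
$$\mathfrak B\models\psi[u]\iff\mathfrak A\models\psi[h(u)].$$

For atoms, use induction on $k$. If the arity is $k$, the claim is the definition. Otherwise the atom ignores $x_1$. Its truth at $u$ and $h(u)$ is then that of the corresponding level-$(k-1)$ atom at $u^-$ and $h(u)^-$. These agree by the induction hypothesis and (II).

Now use induction on $\psi$. The Boolean cases are immediate. For $\psi=\exists x_{k+1}\chi$, (I) turns a witness in $\mathfrak B$ into a witness in $\mathfrak A$. The converse follows from (III) if $k\ge1$, and from the choice of $A_0$ if $k=0$.

Thus $\mathfrak B\models\varphi$, which proves (a). Guessing a structure of this size and evaluating $\varphi$ in it takes time $t(e,O_m(n))$. This proves the upper bound in (c). ∎

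## 3. The lower bound

From now on variables may have any names. They stand for $x_1,x_2,\dots$ in the order of quantification. We use two elementary facts.

**Padding.** An *infix atom* of $x_1\cdots x_\ell$ is an atom $P(x_i,\dots,x_j)$ with consecutive arguments. A prenex sentence $Q_1x_1\cdots Q_\ell x_\ell\,\gamma$ whose atoms are all infix can be put into $\mathrm{FL}^\ell$. Replace each atom $\pi=P(x_i,\dots,x_j)$ with $j<\ell$ by a fresh atom $\pi^*=P^*(x_1,\dots,x_\ell)$, and add the fluted conjunct
$$\forall x_1\cdots x_j\,\big[(\pi\to\forall x_{j+1}\cdots x_\ell\ \pi^*)\wedge(\neg\pi\to\forall x_{j+1}\cdots x_\ell\ \neg\pi^*)\big].$$
This conjunct says exactly that $\pi^*$ is equivalent to $\pi$. The size grows by a factor $O(\ell)$.

**Incrementing.** Let $p,q$ be $N$-bit numbers with bits $p_j,q_j$, where bit 0 is least significant. Then $q\equiv p+1\pmod{2^N}$ iff, for all $j<N$,
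$$p_j\ne q_j\iff j=0\ \text{ or }\ (p_{j-1}=1\text{ and }q_{j-1}=0).\tag{Inc}$$

### 3.1 Systems

We temporarily allow tuples to carry numbers. The signature of a *system of width $r\ge2$* consists of predicates and of *number symbols* with arities between $1$ and $r-1$. It includes two distinguished unary number symbols $v,v_+$ and a distinguished unary predicate $Z$.

The system itself is a finite set of ordinary $\mathrm{FL}^r$-sentences and of *rules*
$$\forall\bar x\,\big(f(\bar p)=g(\bar q)\to\gamma\big).$$
Here $\bar x$ is a list of at most $r$ distinct variables, $\bar p$ is a prefix of $\bar x$, and $\bar q$ is a suffix of $\bar x$. The symbols $f,g$ are number symbols, and $\gamma$ is a Boolean combination of infix atoms of $\bar x$. Number symbols occur only in the premises of rules.

Let $\mathbb Z_N=\{0,\dots,N-1\}$. An *$N$-model* on a nonempty set $A$ interprets the predicates as usual and each $s$-ary number symbol as a map $A^s\to\mathbb Z_N$. It must satisfy the sentences and rules, and also the condition
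$$v\text{ is onto }\mathbb Z_N,\qquad v_+\equiv v+1\pmod N,\qquad Z=\{a:v(a)=0\}.\tag{$\star$}$$

Numbers with $n$ bits can be written out directly.

**Lemma 1.** Given a system $\Sigma$ of width $r$ and $n\ge1$ in unary, one can compute in polynomial time an $\mathrm{FL}^r$-sentence that has a model on a set $A$ iff $\Sigma$ has a $2^n$-model on $A$. The sentence has $O(rn(\|\Sigma\|+1))$ symbols, where $\|\Sigma\|$ is the number of symbols in $\Sigma$.

*Proof.* Represent each number symbol $f$ by predicates $f_0,\dots,f_{n-1}$ for its bits. Write $f(\bar p)=g(\bar q)$ as $\bigwedge_j(f_j(\bar p)\leftrightarrow g_j(\bar q))$.

In $(\star)$, express the condition on $v_+$ by (Inc), and the condition on $Z$ by $\forall x\,(Z(x)\leftrightarrow\bigwedge_j\neg v_j(x))$. Express surjectivity by $\forall x\exists y\ v_+(x)=v(y)$. This suffices because a nonempty set of residues closed under adding 1 contains every residue.

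All new atoms are infix, so padding finishes the proof. ∎

### 3.2 Trading a variable for an exponential

A rule says that either $\gamma$ holds or two numbers differ. To certify that they differ, a tuple need only name one bit position and one bit value. The position is an exponentially smaller number. We check the certificate against the first number using an extra variable on the left, and against the second using an extra variable on the right. These checks are separate rules, so the width grows by only one.

**Lemma 2.** Fix $r\ge3$. Given a system $\Sigma$ of width $r$, one can compute in polynomial time a system $\Sigma'$ of width $r+1$ such that, for all $N\ge2$ and all $A$,
$$\Sigma\text{ has a }2^N\text{-model on }A\iff\Sigma'\text{ has an }N\text{-model on }A.$$

*Proof.* The system $\Sigma'$ keeps the predicates and ordinary sentences of $\Sigma$. Its distinguished symbols are new, and we call them $w,w_+,Z'$.

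Each $s$-ary number symbol $f$ of $\Sigma$, including $v$ and $v_+$, is replaced by two $(s+1)$-ary predicates $f^L,f^R$. Their intended meaning is
$$f^L(y,\bar x)\iff f^R(\bar x,y)\iff\text{bit number }w(y)\text{ of }f(\bar x)\text{ is }1.\tag{$\dagger$}$$
For each such $f$, add the rule
$$\forall y\,\bar x\,z\ \big[\,w(y)=w(z)\to\big(f^L(y,\bar x)\leftrightarrow f^R(\bar x,z)\big)\big].\tag{1}$$

For each rule $\forall\bar x\,(f(\bar p)=g(\bar q)\to\gamma)$ of $\Sigma$, take a fresh number symbol $d$ and a fresh predicate $G$, both of arity $|\bar x|$. Replace the rule by
$$\forall y\,\bar x\ \big[\,w(y)=d(\bar x)\to\big(f^L(y,\bar p)\leftrightarrow G(\bar x)\big)\big],\tag{2}$$
$$\forall\bar x\,z\ \big[\,d(\bar x)=w(z)\to\big((G(\bar x)\leftrightarrow g^R(\bar q,z))\to\gamma\big)\big].\tag{3}$$

Finally, we enforce $(\star)$ for $v,v_+,Z$. With a fresh binary predicate $S$, and $\oplus$ denoting exclusive or, add
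$$\forall y\,x\,z\ \big[\,w_+(y)=w(z)\to\big((v^R(x,z)\oplus v_+^R(x,z))\leftrightarrow(Z'(z)\vee(v^L(y,x)\wedge\neg v_+^L(y,x)))\big)\big],\tag{4}$$
$$\forall y\,x\,x'\,z\ \big[\,w(y)=w(z)\to\big(S(x,x')\to(v_+^L(y,x)\leftrightarrow v^R(x',z))\big)\big],\tag{5}$$
$$\forall x\exists x'\,S(x,x')\ \wedge\ \forall x\,\big(Z(x)\leftrightarrow\neg\exists z\,v^R(x,z)\big).\tag{6}$$

Sentence (6) is fluted. Since $\bar p$ is a prefix and $\bar q$ a suffix of $\bar x$, all predicate atoms in (1)–(5) are infix. These rules have at most $r+1$ variables: for (1) because $s\le r-1$, and for (5) because $r\ge3$. Each $d$ has arity at most $r$. So $\Sigma'$ is a system of width $r+1$.

*From $\Sigma$ to $\Sigma'$.* Take a $2^N$-model of $\Sigma$. Put $w=v\bmod N$, which is onto $\mathbb Z_N$, and define $w_+,Z'$ as $(\star)$ requires. Define the bit predicates by $(\dagger)$, and let $S(a,a')$ mean $v_+(a)=v(a')$. Then (1), (5) and (6) hold, and (4) holds by (Inc).

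For each old rule and each value of $\bar x$, let $d(\bar x)$ be a bit position at which $f(\bar p)$ and $g(\bar q)$ differ, or $0$ if they are equal. Let $G(\bar x)$ be the bit of $f(\bar p)$ at that position. Then (2) holds. If $g(\bar q)$ has the same bit there, the two numbers are equal, so $\gamma$ holds. This gives (3).

*From $\Sigma'$ to $\Sigma$.* Take an $N$-model of $\Sigma'$. Fix $f$, a tuple $\bar a$ and $j\in\mathbb Z_N$. There are elements $b$ with $w(b)=j$. By (1), all the statements $f^L(b,\bar a)$ and $f^R(\bar a,b)$ for such $b$ have the same truth value. Take this value as bit $j$ of $f(\bar a)$. This defines maps into $\mathbb Z_{2^N}$ satisfying $(\dagger)$.

To check an old rule, suppose $f(\bar p)=g(\bar q)$ at some value of $\bar x$. Choose $b$ with $w(b)=d(\bar x)$. By (2) and $(\dagger)$,
$$G(\bar x)\iff f^L(b,\bar p)\iff g^R(\bar q,b).$$
So $\gamma$ holds by (3).

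It remains to check $(\star)$. By (4) and (Inc), $v_+\equiv v+1\pmod{2^N}$. By (5) and (6), the range of $v$ is closed under adding 1, so $v$ is onto. By (6), $Z$ is the zero set of $v$. ∎

Applying Lemma 2 exactly $m-3$ times, and then Lemma 1, gives the following.

**Corollary 3.** Fix $m\ge3$. Given a system $\Sigma$ of width 3 and $n\ge1$ in unary, one can compute in polynomial time an $\mathrm{FL}^m$-sentence that has a model on $A$ iff $\Sigma$ has a $t(m-2,n)$-model on $A$. For fixed $\Sigma$, it has $O_m(n)$ symbols.

### 3.3 Proof of (b) and (c)

**Large models.** The empty system has an $N$-model on $A$ iff $|A|\ge N$. So (b) follows from Corollary 3 when $m\ge3$, and from Lemma 1 when $m=2$.

**Tiling.** For every $e\ge1$, the following problem is $e$-NExpTime-hard.

> Given a finite set $C$, a tile $c_0\in C$, relations $H,V\subseteq C^2$, and $n$ in unary, put $N=t(e,n)$. Is there a map $\theta:\mathbb Z_N^2\to C$ that takes the value $c_0$ and satisfies $(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$ for all $i,j$, with addition modulo $N$?

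This is the standard encoding of nondeterministic Turing machines by torus tilings [3, Theorem 6.1.2]. There the input is a prescribed initial segment of a row. To obtain the form above, add fresh copies $c_0,c_1,\dots$ of the tiles in that segment, and allow only $c_{i+1}$ to the right of each non-final $c_i$.

**Hardness for $m\ge3$.** Use binary predicates $P_c,Q_c$ for $c\in C$, and abbreviate
$$\kappa=\bigwedge_{(c,c')\notin H}\neg\big(P_c(x,y)\wedge Q_{c'}(y,z)\big)\ \wedge\bigwedge_{(c,c')\notin V}\neg\big(Q_c(x,y)\wedge P_{c'}(y,z)\big).$$
Let $\Sigma$ be the width-3 system with the sentences $\forall x\forall y\bigvee_cP_c(x,y)$ and $\exists x\exists y\,P_{c_0}(x,y)$, and the two rules
$$\forall xyz\,\Big[v(x)=v(z)\to\bigwedge_c\big(P_c(x,y)\leftrightarrow Q_c(y,z)\big)\Big],\qquad\forall xyz\,\big[v_+(x)=v(z)\to\kappa\big].$$

A tiling $\theta$ gives an $N$-model on $\mathbb Z_N$: let $v$ be the identity, and let both $P_c(i,j)$ and $Q_c(j,i)$ mean $\theta(i,j)=c$.

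Conversely, take an $N$-model. The first rule, with $z=x$, makes $Q_c$ the converse of $P_c$. Choose elements $a_i,b_i$ with $v(a_i)=v(b_i)=i$ for each $i\in\mathbb Z_N$, so that some pair $(a_i,b_j)$ satisfies $P_{c_0}$. Let $\theta(i,j)$ be a tile $c$ with $P_c(a_i,b_j)$, choosing $c_0$ when possible. The second rule gives the $H$-condition at $(a_i,b_j,a_{i+1})$ and the $V$-condition at $(b_j,a_i,b_{j+1})$.

Thus $\Sigma$ has an $N$-model iff there is a tiling. Corollary 3 completes the reduction.

**Hardness for $m=2$.** Here $N=2^n$, and the usual two-variable encoding works. Give each element a point of $\mathbb Z_N^2$, written in $2n$ unary predicates. By (Inc), quantifier-free formulas $\eta_H(x,y)$ and $\eta_V(x,y)$ of size $O(n)$ express that the point of $y$ is that of $x$ plus $(1,0)$ or plus $(0,1)$, respectively. With unary $P_c$, take $\forall x\bigvee_cP_c(x)$, $\exists x\,P_{c_0}(x)$ and, for each of $R=H$ and $R=V$,
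$$\forall x\exists y\,\eta_R,\qquad\forall x\forall y\,\Big(\eta_R\to\bigwedge_{(c,c')\notin R}\neg\big(P_c(x)\wedge P_{c'}(y)\big)\Big).$$
Padding puts their conjunction into $\mathrm{FL}^2$. A tiling gives a model on $\mathbb Z_N^2$. Conversely, every point occurs in any model. Choosing one element and one of its tiles for each point, including an occurrence of $c_0$, gives a tiling. This completes (c). ∎

### 3.4 Proof of (d)

Lemma 2 replaces each rule by two, so the constant in (b) is exponential in $m$. Using two extra variables per step avoids this. In place of $d$ and $G$, take a fresh predicate $D$, and replace (2) and (3) by the sentence $\forall\bar x\exists z\,D(\bar x,z)$ and the single rule
$$\forall y\,\bar x\,z\ \big[\,w(y)=w(z)\to\big((D(\bar x,z)\wedge(f^L(y,\bar p)\leftrightarrow g^R(\bar q,z)))\to\gamma\big)\big].$$

The equivalence in Lemma 2 still holds. From $\Sigma$ to $\Sigma'$, choose $d$ as before and let $D(\bar x,z)$ mean $w(z)=d(\bar x)$. From $\Sigma'$ to $\Sigma$, choose $b$ with $D(\bar x,b)$ and put $y=z=b$.

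This variant takes any width $r\ge2$ to $r+2$. It increases the number of rules by four, and it adds $O(r)$ symbols per rule. Apply it $k-1$ times to the empty system of width 2. The result has width $2k$ and $O(k^3)$ symbols, and it has a $2^n$-model on $A$ iff $|A|\ge t(k,n)$. Lemma 1 now gives (d). ∎

**Remark.** For $m\ge3$, the equality-free $m$-variable adjacent fragment contains $\mathrm{FL}^m$, and its satisfiability problem is in $(m-2)$-NExpTime [1]. By (c), that problem is also $(m-2)$-NExpTime-complete.
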